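\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm}

\def\F{{\mathbb F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A greedy proof of the Varshamov-Gilbert bound for complementary information set codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlet, Gaborit, Kim and Sol\'e proved that long binary codes of rate one-half with two disjoint information sets (CIS codes) meet the Varshamov-Gilbert bound. We prove this by choosing the columns of a parity check matrix one at a time. The distance forbids at most half of the candidates, the CIS property forbids at most half, and both forbid zero. The argument needs no enumeration of matrices, no averaging over codes and no extension field. It gives CIS codes of relative distance greater than $H^{-1}(1/2)\approx 0.11$ in every even length.
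\end{abstract}

{\bf Keywords:} CIS codes, Varshamov-Gilbert bound, greedy construction, dual distance

\section{Introduction}

Boolean masking protects a cryptographic device against side channel attacks by adding a random mask to each sensitive variable. In the variant known as {\bf leakage squeezing}, the mask is stored after encoding by a permutation $F$ of $\F_2^n$. Carlet, Gaborit, Kim and Sol\'e \cite{CGKS} related the quality of this protection to the dual distance of the graph of $F$. For linear $F$, this graph and its dual are $[2n,n]$ codes whose two halves are information sets. This led them to {\bf complementary information set} (CIS) codes, and to the question of how large the distance of such a code can be.

Their general answer, which we take as the main theorem of that paper, is the following Varshamov-Gilbert (VG) bound \cite[Prop.~VII.4]{CGKS}. Here $H$ is the binary entropy function.
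\begin{quote}
\emph{If $0<\delta<1/2$ and $H(\delta)<1/2$, then there are linear CIS codes of all large even lengths whose relative distance tends to $\delta$.}
\end{quote}

Several proofs are available. The one in \cite{CGKS} rests on three lemmas, which estimate the order of $GL(n,2)$, bound the number of bad matrices by a double binomial sum, and evaluate that sum. A similar count treats three information sets in \cite{HO}; see \cite{KL} for odd prime fields. The theorem also follows from the existence of good self-dual codes \cite{MST}. The simplest earlier argument that we know uses the codes $\{(x,\alpha x)\mid x\in\F_{2^n}\}$ of Wozencraft \cite{M,GL}. They are CIS when $\alpha\ne0$, and one discards those containing a nonzero word of small weight. Families of this type are applied to CIS codes in \cite{AGSS}. Instead of $\F_{2^n}^*$ one may average over $GL(n,2)$, using its transitivity on nonzero vectors, as in \cite[Sec.~IV]{B}.

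Each of these arguments for binary codes sets up a family of CIS codes, and then bounds the proportion of its members that contain a given word. In this note both steps are removed. We use the classical greedy choice of parity check columns, due to Varshamov \cite{V} and Sacks \cite{S} (see \cite[Chap.~1, Theorem~12]{MS}), and observe that it leaves enough room to choose a basis at the same time. Only this observation is ours; we have not seen it in earlier work on CIS codes. It proves the theorem with no restriction to large lengths, and with the endpoint $H(\delta)=1/2$ included.

Section II fixes the notation, and Section III contains the whole proof. The next two sections are complements on which that proof does not depend. Section IV returns to permutations and recalls the classical proof of the dual distance criterion \cite[Theorem~III.2]{CGKS}. Section V bears on a question of \cite{CGKS} about upper bounds. The tables and the classification in \cite{CGKS} are not revisited.

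\section{Notation and definitions}

\subsection{Binary codes}
An $[N,k,d]$ code is a subspace of $\F_2^N$ of dimension $k$ whose least nonzero Hamming weight is $d$. The weight of $u$ is written $w(u)$. A set of $k$ coordinates is an {\bf information set} if the projection of the code onto these coordinates is a bijection onto $\F_2^k$. A $[2n,n]$ code is {\bf CIS} if its coordinates split into two information sets. When these are the first $n$ and the last $n$ coordinates, we speak of the {\bf systematic partition}. The identity matrix of order $n$ is denoted by $I$. We put
$$V(N,r)=\sum_{j=0}^{r}\binom Nj,\qquad H(\delta)=-\delta\log_2\delta-(1-\delta)\log_2(1-\delta),$$
and take $H^{-1}$ with values in $[0,1/2]$.

\subsection{Boolean functions and dual distance}
The following notions occur only in Section IV. A permutation $F$ of $\F_2^n$ is {\bf $d$-GCI} (graph correlation immune) if
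$$\widehat F(a,b)=\sum_{x\in\F_2^n}(-1)^{a\cdot x+b\cdot F(x)}$$
vanishes whenever $0<w(a)+w(b)<d$. Its graph is the code $C_F=\{(x,F(x))\mid x\in\F_2^n\}$. For a nonempty, possibly nonlinear code $C\subseteq\F_2^N$, the MacWilliams transform $(B_i^\perp)$ of the distance distribution is given by
$$\sum_{i=0}^N B_i^\perp y^i=\frac1{|C|^2}\sum_{c,c'\in C}(1+y)^{N-w(c+c')}(1-y)^{w(c+c')}.$$
The {\bf dual distance} of $C$ is $\min\{i>0\mid B_i^\perp\neq0\}$.

\section{Long CIS codes}

We first record two standard facts, with their proofs.

\begin{lem}\label{cis}
For every invertible matrix $A$ of order $n$, the code with parity check matrix $(I,A)$ is CIS with the systematic partition.
\end{lem}

\begin{proof}
Its words are the $(vA^T,v)$ with $v\in\F_2^n$, and $v\mapsto vA^T$ is a bijection.
\end{proof}

\begin{lem}\label{ball}
If $0<\delta\le1/2$ and $0\le r\le\delta N$, then $V(N,r)\le2^{NH(\delta)}$.
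\end{lem}

\begin{proof}
The quantity $\delta^j(1-\delta)^{N-j}$ is nonincreasing in $j$ and equals $2^{-NH(\delta)}$ at $j=\delta N$. Hence $1\ge\sum_{j\le r}\binom Nj\delta^j(1-\delta)^{N-j}\ge V(N,r)\,2^{-NH(\delta)}$.
\end{proof}

We can now give the construction.

\begin{thm}\label{main}
Let $2\le d\le n+1$, and suppose that
\begin{equation}\label{hyp}
V(2n-1,d-2)\le2^{n-1}.
\end{equation}
Then there is a $[2n,n,d]$ code that is CIS with the systematic partition.
\end{thm}

\begin{proof}
Starting from $I$, append columns $a_1,\dots,a_n$ one at a time, choosing $a_i$ outside the following two sets:
\begin{itemize}
\item the set $S_i$ of sums of at most $d-2$ of the $n+i-1$ columns already present (the empty sum included);
\item the span $W_i$ of $a_1,\dots,a_{i-1}$.
\end{itemize}
Each set has at most $2^{n-1}$ elements, the first by (\ref{hyp}) and the second because $i\le n$. Both contain $0$. So they do not cover $\F_2^n$, and the choice is always possible.

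Use the resulting matrix $(I,A)$ as a parity check matrix. Since $a_i\notin W_i$ for all $i$, the matrix $A$ is invertible and Lemma \ref{cis} applies. A nonzero codeword of weight less than $d$ would give a nonempty set of at most $d-1$ columns with sum zero. These cannot all belong to $I$, so the last of them would be some $a_i$ lying in $S_i$. Hence the distance is at least $d$. To make it exactly $d$, take $a_1$ of weight $d-1$. This is allowed because the vectors of $S_1\cup W_1$ have weight at most $d-2$.
\end{proof}

The main theorem of \cite{CGKS} is obtained by letting $n$ tend to infinity in the next statement.

\begin{cor}\label{vg}
Let $0<\delta<1/2$ with $H(\delta)\le1/2$. For every $n\ge1/(2\delta)$ there is a CIS code with parameters $[2n,n,\lfloor2\delta n\rfloor+1]$.
\end{cor}

\begin{proof}
Put $d=\lfloor2\delta n\rfloor+1$, so that $2\le d\le n+1$. Pascal's rule and Lemma \ref{ball} give
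$$2V(2n-1,d-2)\le V(2n-1,d-2)+V(2n-1,d-1)=V(2n,d-1)\le2^{2nH(\delta)}\le2^n,$$
which is (\ref{hyp}).
\end{proof}

If $n<1/(2\delta)$, then $2\delta n<1$ and any CIS code has distance greater than $2\delta n$. Thus CIS codes of relative distance greater than $H^{-1}(1/2)$ exist in every even length.

\begin{ex}
For $n=4$ and $d=3$, condition (\ref{hyp}) holds with equality. The successive choices $1100$, $1010$, $1001$, $1110$ produce an $[8,4,3]$ CIS code.
\end{ex}

\begin{rem}
Varshamov's condition for arbitrary linear $[2n,n]$ codes is $V(2n-1,d-2)<2^n$, so the CIS property costs only a factor $2$ here. The greedy argument is also sharper than the union bound over Wozencraft's codes. The latter discards one multiplier for each word of weight less than $d$ with two nonzero halves, and so requires
$$V(2n,d-1)-2V(n,d-1)+1<2^n-1.$$
Near the VG bound, the left side is asymptotic to $V(2n,d-1)$. On the other hand, since $\binom{2n-1}{j-1}=\frac j{2n}\binom{2n}j$, condition (\ref{hyp}) already follows from $V(2n,d-1)\le\frac n{d-1}2^n$. In that range $\frac n{d-1}\approx4.5$.
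\end{rem}

\section{Permutations and non-linear codes}

The criterion below links codes to masking. In \cite{CGKS} it is deduced from a theorem quoted from \cite{MS}. For completeness we give the underlying computation, which is not new: it goes back to Delsarte \cite{D} and is also used in \cite[Sec.~IV]{HO}.

\begin{thm}[{\cite[Theorem III.2]{CGKS}}]\label{gci}
For a permutation $F$ of $\F_2^n$, linear or not, being $d$-GCI is equivalent to $C_F$ having dual distance at least $d$.
\end{thm}

\begin{proof}
For $z\in\F_2^{2n}$ we have
$$(1+y)^{2n-w(z)}(1-y)^{w(z)}=\prod_{j=1}^{2n}\bigl(1+(-1)^{z_j}y\bigr)=\sum_{u\in\F_2^{2n}}(-1)^{u\cdot z}y^{w(u)}.$$
Put $z=c+c'$ and $u=(a,b)$, and sum over $c,c'\in C_F$. This gives
$$B_i^\perp=2^{-2n}\sum_{w(a)+w(b)=i}\widehat F(a,b)^2.$$
A sum of real squares is zero exactly when all its terms are.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{main}, there is a linear $d$-GCI permutation of $\F_2^n$.
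\end{cor}

\begin{proof}
Take $F(x)=xA$, with $A$ as in the proof of Theorem \ref{main}. Then $\widehat F(a,b)=\sum_x(-1)^{x\cdot(a+bA^T)}$ vanishes unless $a=bA^T$, that is, unless $(a,b)$ lies in the $[2n,n,d]$ code constructed there.
\end{proof}

\section{Codes with record distances}

It is asked in \cite{CGKS} whether the CIS property forces an upper bound on the distance. A partial answer follows from Edmonds' partition theorem \cite{E}, whose use for recognizing CIS codes is due to \cite{HO}. We need the following case of it: the columns of a matrix can be split into two linearly independent sets if and only if every set $T$ of columns satisfies $|T|\le2\,\mathrm{rank}(T)$.

\begin{prop}\label{record}
Let $C$ be a $[2n,n,d]$ code with $d\ge2$. If there is no $[2m,m,\ge d]$ code with $1\le m<n$, then $C$ is CIS.
\end{prop}

\begin{proof}
Consider an $n$ by $2n$ parity check matrix of $C$. If its columns split into two independent sets, then both are bases. After row operations and a permutation of columns, Lemma \ref{cis} shows that $C$ is CIS. Otherwise some set of columns has rank $m$ and more than $2m$ elements. Here $m<n$, and $m\ge1$ because $d\ge2$ excludes zero columns. The linear relations among any $2m$ of these columns form a code of length $2m$, dimension at least $m$ and distance at least $d$. A subcode of dimension $m$ contradicts the hypothesis.
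\end{proof}

The largest distance among rate one-half linear codes of length at most $2n$ is therefore attained by a CIS code. Consequently, an upper bound on the distance of CIS codes that is nondecreasing in $n$ holds for all linear codes of rate one-half.

\section{Conclusion and Open Problems}

The VG bound for CIS codes comes down to the fact that two intersecting sets, each filling at most half of $\F_2^n$, cannot cover it. Can an equally short argument remove the factor $2$ between (\ref{hyp}) and Varshamov's condition? Proposition \ref{record} also leaves open the question from \cite{CGKS} of whether, in every even length, some optimal linear code of rate one-half is CIS.

\end{document}
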